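\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}


\title{Sensitivity of graph properties and vertex covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tur\'an conjectured that every nontrivial property of graphs on $n$ vertices has sensitivity at least $n-1$. We prove this asymptotically, except for properties that are already nonconstant on graphs of bounded vertex cover number. That case remains open. The result follows from an inequality between the two one-sided sensitivities, which is sharp up to a constant factor.
\end{abstract}

\maketitle

This paper concerns lower bounds on the sensitivity of graph properties. A \emph{graph property} is a function $f$ from the graphs on a fixed $n$-element set $V$ to $\{0,1\}$ that takes equal values on isomorphic graphs. It is \emph{nontrivial} if it is not constant. A pair of vertices is \emph{sensitive} at a graph $G$ if switching it, from an edge to a non-edge or conversely, changes the value of $f$. For $b=0,1$ we put
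$$
s_b(f)=\max_{f(G)=b}\,|\{e : e \mbox{ is sensitive at } G\}|,
$$
and the \emph{sensitivity} of $f$ is $s(f)=\max\{s_0(f),s_1(f)\}$.

In 1984 Tur\'an \cite{Tur} proved that $s(f)\geq\lfloor n/4\rfloor$ for every nontrivial graph property, and conjectured that $s(f)\geq n-1$. Wegener \cite{Weg} confirmed this for monotone properties. The general bound was raised to $6n/17$ by Sun \cite{Sun}, and to $\lfloor n/2\rfloor$, for large $n$, by Karpas \cite{Kar}.

Replacing $f$ by $1-f$ if necessary, we may assume that $f$ vanishes on the empty graph. Let $\tau(f)$ be the least vertex cover number of a graph $G$ with $f(G)=1$. We show that for every $\varepsilon\in(0,1)$ there is $c>0$ such that
$$
s_1(f)\leq(1-\varepsilon)n \quad\mbox{implies}\quad s_0(f)\,s_1(f)\geq c\,\tau(f)\,n^2 .
$$
Hence $s(f)\geq(1-o(1))n$ whenever $\tau(f)$ tends to infinity, however slowly. This falls short of the full conjecture in two ways: the bound is only asymptotic, and for bounded $\tau(f)$ it does not improve on that of Karpas.

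The product $s_0(f)s_1(f)$ is also the subject of a question of Kenyon and Kutin \cite{KK}, who asked whether for ``nice'' functions it is at least linear in the number of variables. Chakraborty \cite{Cha} showed that this fails for cyclically invariant functions. Our inequality shows that it holds for all graph properties that distinguish the empty graph from the complete graph. For the corresponding problems on bipartite graphs and hypergraphs see \cite{BCLS,GMSZ,LS}.

\section{Preliminaries}

All graphs to which $f$ is applied are simple and have vertex set $V$. We write $G[W]$ for the subgraph induced on $W\subseteq V$, and $G-R$ for $G[V\setminus R]$. The graph obtained by deleting an edge $e$ is $G-e$. A set $R$ \emph{covers} an edge if it contains one of its ends, and it covers a graph if it covers all its edges. We call $G$ \emph{positive} if $f(G)=1$. Two standard observations will be used repeatedly.

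\begin{Lemma}\label{basic}
Let $f$ be a nontrivial graph property vanishing on the empty graph.
\begin{itemize}
\item[(a)] Every positive graph contains a positive graph with at most $s_1(f)$ edges. In particular, $s_1(f)\geq\tau(f)\geq 1$.
\item[(b)] If $f(G)=1$ and $f(G-e)=0$, then $s_0(f)$ is at least the size of the orbit of the pair $e$ under the automorphism group of $G-e$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a), take a minimal positive subgraph. All its edges are sensitive, and one end of each edge gives a vertex cover. For (b), note that adding to $G-e$ any pair from the orbit gives a graph isomorphic to $G$.
\end{proof}

A \emph{star} is a graph $K_{1,j}$ with $j\geq1$. For $j=1$ we choose one of the two vertices as the centre and regard the other as the leaf. A \emph{configuration} $(G,R)$ consists of a graph $G$ and a set $R\subseteq V$ such that each component of $G-R$ is a star or a single vertex. By $a_i(G,R)$ we denote the number of components of $G-R$ with at least $i$ edges. Thus $a_1(G,R)$ is the number of stars, and $G$ is covered by $R$ together with their centres.

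Fix a positive integer $t$. A \emph{shape} is an isomorphism type of trees with at most $t$ vertices and a distinguished vertex of degree at most one, the \emph{root}. The one-vertex shape is \emph{trivial}. In any other shape the unique neighbour of the root is called the \emph{stem}.

Let $B\subseteq V$. A \emph{request} for a shape $\theta$ is a finite, possibly empty, sequence of distinct terms of the form $(\mathrm{root},b)$ or $(\mathrm{stem},b)$ with $b\in B$. The second form is allowed only if $\theta$ is nontrivial. For a tree of shape $\theta$ disjoint from $B$, the request lists edges to be drawn between this tree and $B$.

Our plan is to make many copies of a star of a configuration and then to apply Lemma~\ref{basic}(b). Copying part of a minimal positive graph onto its isolated vertices is the method of Sun \cite{Sun} and Karpas \cite{Kar}. Karpas also adds the edges of the minimal graph to the sensitive pairs met in the process, and counts tree components. Moving greedily towards a prescribed pattern until every remaining step is sensitive is a familiar device too (see \cite[Section~4]{Cha}). We add two things: a way of making copies out of arbitrary small trees, and an extremal choice of configuration under which all these copies cost nothing.

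\section{Examples}

The first three examples show the limits of our result. The fourth is the simplest case of the construction used in the next section.
\medskip

\textbf{Example 1.}
Let $f(G)=1$ if $G$ has a vertex of degree $n-1$. At a positive graph only edges at such a vertex can be sensitive. At any other graph each sensitive pair is a pendant edge of the complement, and such edges form a forest. It follows that $s(f)=n-1$. This is the usual example showing that Tur\'an's conjecture cannot be strengthened. Here $\tau(f)=1$.
\medskip

\textbf{Example 2.}
Let $1\leq k\leq n/2$, and let $f(G)=1$ if $G$ has a matching with $k$ edges. A sensitive pair of a positive graph belongs to every such matching. Hence $s_1(f)=\tau(f)=k\leq n/2$, and $s_0(f)s_1(f)\leq\tau(f)n^2/2$. So the order of magnitude in our inequality is best possible for each value of $\tau(f)$ up to $n/2$.
\medskip

\textbf{Example 3.}
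Let $3\leq k\leq n$, and let $f(G)=1$ if some component of $G$ is a complete graph on $k$ vertices (for $k=3$ see \cite{BCLS}). Then $\tau(f)=k-1$ and $s_1(f)\leq kn$. If two distinct $k$-sets share $i\geq1$ vertices, then the conditions for them to be such components disagree on $2i(k-i)\geq4$ pairs. Therefore the $k$-sets that are one switch away from being such a component are pairwise disjoint, and $s_0(f)\leq n/k$. Thus $s_0(f)s_1(f)\leq n^2$ for all $k$, and our inequality needs some restriction on $s_1(f)$.
\medskip

\textbf{Example 4.}
Let $x$ be a vertex with neighbourhood $H$. Suppose that we want copies of $x$, but have only isolated edges $z_0p_0,\ldots,z_Lp_L$ to make them from. Joining $z_1,\ldots,z_L$ to all of $H$ is not enough, since each of them has one neighbour more than $x$. So we also join $p_0$ to $x$, and $p_1,\ldots,p_L$ to $z_0$. Now each of the edges $xp_0,z_1p_1,\ldots,z_Lp_L$ has its first end joined to $H$ and its second end joined to $z_0$, and the automorphism group permutes these edges arbitrarily. All new edges are covered by $H\cup\{p_0,\ldots,p_L\}$.

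\section{Results}

In the five lemmas below we fix $\varepsilon\in(0,1)$ and a nontrivial graph property $f$ that vanishes on the empty graph and satisfies
$$
s_1(f)\leq(1-\varepsilon)n .
$$
We abbreviate $s_0(f),s_1(f),\tau(f)$ to $s_0,s_1,\tau$. We take $t=\lceil2/\varepsilon\rceil$, denote the number of shapes by $K$, and put
$$
\gamma=\frac{\varepsilon}{16tK},\qquad L=\lfloor\gamma n\rfloor .
$$

The first lemma says that if a request is made for every shape, then one of them can be fulfilled in a positive graph.

\begin{Lemma}\label{extend}
Let $G$ be positive, $R\subseteq V$, $F\subseteq B\subseteq V$ and $W=V\setminus B$. Assume that $|B|\leq\varepsilon n/2$, that $R$ covers $G[W]$, and that no edge joins $W$ to $B\setminus F$. For each shape let a request be given in which every term, except possibly the last, is either $(\mathrm{stem},b)$ with $b\in F$ or $(\mathrm{root},b)$ with $b\in F\cap R$. Then there are a positive graph $G'$, a set $R'\subseteq V$ and a component $U$ of $G'[W]$ such that
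\begin{itemize}
\item[(i)] $G'[B]=G[B]$, $G'[W]\subseteq G[W]$, $R'\cap B=R\cap B$, $|R'|\leq|R|$, and $R'$ covers $G'[W]$;
\item[(ii)] $U$ is a tree of some shape $\theta$, its root is not in $R'$, its stem (if any) is in $R'$, and the edges between $U$ and $B$ are exactly those listed in the request for $\theta$;
\item[(iii)] no edge of $G'$ joins $W\setminus U$ to $B\setminus F$;
\item[(iv)] every edge of $G'-R'$ is an edge of $G-R$, except possibly the edge at $U$ given by the last term of the request.
\end{itemize}
\end{Lemma}

\begin{proof}
We modify $G$ and $R$ step by step. By a \emph{small tree} we mean a component of the current graph $G[W]$ that is a tree with at most $t$ vertices. Some small trees will be \emph{marked}; at the start none is. The following steps are allowed, where an edge may be deleted or added only if the graph remains positive.
\begin{itemize}
\item[(1)] Delete an edge of $G[W]$, and remove all marks.
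\item[(2)] Delete an edge between $B$ and an unmarked small tree.
\item[(3)] Mark an unmarked small tree that has no edges to $B$. In doing so, choose in it a root $z$ of degree at most one, which fixes its shape. Remove $z$ from $R$ and, if there is a stem $p$, put $p$ into $R$.
\item[(4)] Add to a marked tree the first missing edge of the request for its shape.
\end{itemize}
We stop as soon as some marked tree $U$ has all edges of its request.

Step (1) can be made only finitely often, and so can the other steps between two uses of (1). Suppose that we reach a position in which we have not stopped and no step is possible. Then all edges of $G[W]$ are sensitive. Moreover, for each small tree there is a sensitive pair joining it to $B$, by (2) and (3) if the tree is unmarked, and by (4) if it is marked. So each component $C$ of $G[W]$ accounts for at least $|C|$ sensitive pairs, unless it is a tree with more than $t$ vertices, in which case it accounts for $|C|-1$. There are fewer than $n/t\leq\varepsilon n/2$ such trees. Hence
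$$
s_1>|W|-\varepsilon n/2\geq(1-\varepsilon)n,
$$
a contradiction. Thus the process stops. Let $G'$ and $R'$ be its result.

The set $R$ changes only in step (3), on a tree that is at that moment a component of the whole graph. If the tree is nontrivial, then $R$ contained $z$ or $p$, and $zp$ is the only edge at $z$. So $R$ does not grow in size and no edge becomes uncovered. This gives (i). The edges between a marked tree and $B$ always form an initial segment of its request, which gives (ii). Finally, adding the last edge of a request ends the process. Every other added edge has an end in $F$ and is covered when it is added. This gives (iii) and (iv).
\end{proof}

We cannot choose which shape Lemma~\ref{extend} returns. For this reason we copy several stars at once, one for each shape.

\begin{Lemma}\label{copy}
Let $(G,R)$ be a configuration with $G$ positive, and let $B_0\subseteq V$ contain the centres of all its stars. Let $\Theta$ be the set of all shapes; if $R\subseteq B_0$, then $\Theta$ may instead consist of the trivial shape alone. Let $S_\theta$, $\theta\in\Theta$, be distinct stars of the configuration, each with exactly $j$ edges, such that $B_0$ contains their vertices and all neighbours of these vertices in $G$. Let $D\geq0$ be an integer with
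$$
|B_0|+tK(j+1+L+Dj)\leq\varepsilon n/2 .
$$
Then there are a positive graph $G'$, an edge $e$ of $G'$, and a set $R'$ with $|R'|\leq|R|$, such that the orbit of $e$ under the automorphism group of $G'-e$ has at least $(L+1)(D+1)$ elements, and $(G'-e,R')$ is a configuration with
$$
a_i(G'-e,R')\leq
\left\{\begin{array}{ll}
a_i(G,R), & \mbox{if } i>j,\\
a_i(G,R)-1, & \mbox{if } i=j,\\
a_i(G,R)+|\Theta|D, & \mbox{if } i<j.
\end{array}\right.
$$
\end{Lemma}

\begin{proof}
Let $v_\theta$ be the centre of $S_\theta$, and let $u_\theta$ be one of its leaves. For $x\in S_\theta$ let $H_x$ be the set of neighbours of $x$ in $R$. We use two kinds of requests for the shape $\theta$. Terms involving the stem are omitted when $\theta$ is trivial.
\begin{itemize}
\item An \emph{anchor for $x$} is requested by the single term $(\mathrm{stem},x)$. We denote the root of the resulting tree by $z_x$, and the rest of this tree by $P_x$.
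\item A \emph{copy of $x$} is requested by the terms $(\mathrm{root},h)$, $h\in H_x$, and $(\mathrm{stem},z_x)$. The root $x'$ of the resulting tree is the copy, and the rest of this tree is denoted by $P_{x'}$.
\end{itemize}
For each $\theta\in\Theta$ we make a list of $j+1+L+Dj$ tasks. First come anchors for all vertices of $S_\theta$. Next come $L$ copies of $u_\theta$. Then, $D$ times, comes a copy $v'$ of $v_\theta$ followed by a copy of each leaf $x\neq u_\theta$, where the request for each such leaf has the additional last term $(\mathrm{root},v')$.

Start with $B=B_0$ and $F=B_0\setminus\bigcup_\theta S_\theta$. Apply Lemma~\ref{extend} repeatedly, requesting for each $\theta\in\Theta$ its first unfinished task. After each application move the tree $U$ into $B$ and, if it is an anchor, put its root into $F$. If $R\subseteq B_0$, then $W$ never spans an edge, so only the trivial shape occurs, and shapes outside $\Theta$ may be given the empty request.

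The assumptions of Lemma~\ref{extend} hold at each application. The bound on $|B|$ follows from the displayed hypothesis. The sets $H_x$ stay in $F\cap R$, and the vertices $z_x$ are in $F$. The current set $R$ covers all edges inside $W$, initially because $B_0$ contains the centres and later by (i). No edge joins $W$ to $B\setminus F$, initially by the choice of $B_0$, and later by (iii) and because $U$ is a component of $G'[W]$. We stop when the list of some shape $\theta$ is finished. Let $G'$ and $R'$ be the result, and put $e=u_\theta v_\theta$.

Edges inside $B$ never change. Hence, by (ii) and (iii), we know all edges at the vertices outside $F$ built for $\theta$. Let $y$ be a vertex $x\in S_\theta$ or a copy of it. Then $y$ is adjacent exactly to $H_x$, to its neighbours in $S_\theta$ or in the relevant copy of $S_\theta-u_\theta$ (a copy of $u_\theta$ has none of these), and to the stem in $P_y$. For trivial $\theta$ the sets $P_y$ are empty. Otherwise the trees $P_y$ are isomorphic by maps preserving stems, and the only edges leaving $P_y$ join its stem to $y$ and to $z_x$.

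Consequently, the following permutations are automorphisms of $G'-e$: the exchange of $u_\theta$ with any of its $L$ copies, and the exchange of $S_\theta-u_\theta$ with any of its $D$ copies. In both cases $P_y$ moves together with $y$, and all other vertices are fixed. The two kinds of exchanges move disjoint sets of vertices, so the orbit of $e$ has at least $(L+1)(D+1)$ elements.

By (iv), an edge of $G'-R'$ is either an edge of $G-R$ or comes from the last term of a fulfilled request. The only terms giving uncovered edges are the terms $(\mathrm{root},v')$. Their edges form at most $|\Theta|D$ stars with fewer than $j$ edges each, and these are components of $G'-R'$. Each star of $G-R$ gives rise to at most one star of $G'-R'$, of no greater size. The star $S_\theta$ is intact in $G'$ and loses an edge in $G'-e$. This proves the bounds on $a_i$.
\end{proof}

We now choose a configuration for which $G'-e$ cannot be positive. Given integers $\rho\geq0$ and $d,Q\geq1$, call a configuration $(G,R)$ \emph{admissible} if $G$ is positive, $|R|\leq\rho$, and
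$$
a_i(G,R)\leq Q(d+1-i)\qquad\mbox{for } i=1,\ldots,d+1 .
$$
Such a configuration has at most $Qd$ stars, each with at most $d$ edges. Call it \emph{extremal} if $(a_d,\ldots,a_1)$ is lexicographically least among admissible configurations and, subject to this, $G$ has as few edges as possible.

\begin{Lemma}\label{descent}
If $(G,R)$ is extremal, then $G$ has at most $s_1$ edges. If, in addition, the assumptions of Lemma~\ref{copy} hold and
$$
a_1(G,R)-a_j(G,R)+|\Theta|D\leq Q,
$$
then $s_0\geq(L+1)(D+1)$.
\end{Lemma}

\begin{proof}
Deleting an edge increases no $a_i$. So, by extremality, every edge of $G$ is sensitive, which is the first claim.

Take $G'$, $e$ and $R'$ from Lemma~\ref{copy}, and write $a_i=a_i(G,R)$ and $a_i'=a_i(G'-e,R')$. For $i\geq j$ we have $a_i'\leq a_i$, while for $i<j$,
$$
a_i'\leq a_1+|\Theta|D\leq a_j+Q\leq Q(d+2-j)\leq Q(d+1-i).
$$
Since $j\leq d$ and $a_j'<a_j$, the vector $(a_d',\ldots,a_1')$ is lexicographically smaller than $(a_d,\ldots,a_1)$. If $G'-e$ were positive, then $(G'-e,R')$ would be admissible, contrary to extremality. So $f(G'-e)=0$, and Lemma~\ref{basic}(b) applies.
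\end{proof}

It remains to choose the parameters. We treat small and large $\tau$ separately.

\begin{Lemma}\label{small}
If $\tau\leq\gamma n$, then $s_0s_1\geq\gamma^2\tau n^2$.
\end{Lemma}

\begin{proof}
Put $d=\lfloor s_1/\tau\rfloor\geq1$. By Lemma~\ref{basic}(a), some positive graph with at most $s_1$ edges has a cover $C$ of size $\tau$. In this graph some vertex $v\in C$ has at most $d$ neighbours outside $C$.

Assume first that $d\leq\gamma n$. Let $\rho=\tau-1$ and $Q=D=\lfloor\gamma n/d\rfloor\geq1$. The above graph with the set $C\setminus\{v\}$ is admissible, so there is an extremal configuration $(G,R)$. As $|R|<\tau$, it has a star. Let $S$ be a smallest one, with $j$ edges, so that $a_1(G,R)=a_j(G,R)$. Let $B_0$ consist of $R$, all centres, and the vertices of $S$, and let $\Theta$ consist of the trivial shape. Then
$$
|B_0|\leq(\tau-1)+Dd+(d+1)\leq3\gamma n,\qquad j+1+L+Dj\leq4\gamma n .
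$$
Since $7tK\gamma\leq\varepsilon/2$, Lemma~\ref{descent} applies and yields
$$
s_0\geq(L+1)(D+1)\geq\gamma^2n^2/d\geq\gamma^2\tau n^2/s_1 .
$$

Now assume that $d>\gamma n$. Then $s_1>\gamma\tau n$, and it is enough to show that $s_0\geq\gamma n$. Among the positive graphs covered by $C$ choose $G$ in which $v$ has the fewest neighbours outside $C$. There is such a neighbour $u$, since otherwise $R=C\setminus\{v\}$ would cover $G$. Let $H\subseteq R$ be the set of neighbours of $u$ other than $v$.

Apply Lemma~\ref{extend} $L$ times with $F=C$, starting from $B=C\cup\{u\}$ and moving $U$ into $B$ after each application. Throughout, $|B|\leq3\gamma n$, the set $R$ does not change, and only the trivial shape occurs. For this shape we request the terms $(\mathrm{root},h)$, $h\in H$. We obtain a positive graph $G'$ such that in $G'-uv$ the vertex $u$ and $L$ further vertices have neighbourhood exactly $H$. All requested edges are covered by $R$. So, by (iv), $C$ covers $G'$ and $v$ has no new neighbours outside $C$. The choice of $G$ gives $f(G'-uv)=0$, and Lemma~\ref{basic}(b) gives $s_0\geq L+1\geq\gamma n$.
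\end{proof}

For large $\tau$ we need the sunflower lemma of Erd\H{o}s and Rado \cite{ER}: for all $k$ and $m$, every sufficiently large family of sets of size at most $k$ contains $m$ sets whose pairwise intersections are all equal.

\begin{Lemma}\label{large}
There are $c_1>0$ and $n_0$, depending only on $\varepsilon$, such that $s_0\geq c_1n^2$ whenever $\tau>\gamma n$ and $n\geq n_0$.
\end{Lemma}

\begin{proof}
Put $d=\lceil4/\gamma\rceil$, $M=\lceil2K/\gamma\rceil$ and $m=Md+d+2$. These numbers depend only on $\varepsilon$, and we assume that $n$ is large with respect to them. Let
$$
\rho=\tau-Md-1,\qquad D=\lfloor\gamma n/(Kd)\rfloor,\qquad Q=KD+m .
$$

First we find an admissible configuration. Take a positive graph with at most $s_1<n$ edges and a cover $C$ of size $\tau$. Fewer than $2n/d\leq\gamma n/2$ vertices have degree greater than $d$. So more than $\gamma n/2$ vertices $x\in C$ have a closed neighbourhood $N[x]$ of size at most $d+1$, and at most $d+1$ of them have the same one. By the sunflower lemma there are $m+d+1$ such vertices whose closed neighbourhoods intersect pairwise in one and the same set $Z$. As $|Z|\leq d+1$, we may choose a set $X$ of $m$ of these vertices outside $Z$.

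The set $(C\setminus X)\cup Z$ has at most $\tau-m+d+1=\rho$ elements. Every edge that it does not cover has an end $x\in X$ and lies in $N[x]\setminus Z$, and these $m$ sets are pairwise disjoint. Thus we have a configuration with at most $m\leq Q$ stars, each with at most $d$ edges. It is admissible.

Now let $(G,R)$ be extremal. Since $R$ and the centres cover $G$, there are at least $\tau-\rho>Md$ stars. So for some $j$ there are more than $M$ stars with exactly $j$ edges. Take the least such $j$, and let $\Theta$ be the set of all shapes. Then
$$
a_1(G,R)-a_j(G,R)+|\Theta|D\leq Md+KD\leq Q .
$$
By Lemma~\ref{descent}, the degrees in $G$ add up to less than $2n$. Among the stars with $j$ edges choose as $S_\theta$ the $K$ with the smallest sums of degrees in $G$. The degrees of all their vertices add up to at most $2nK/M\leq\gamma n$. Let $B_0$ consist of all centres and all neighbours of vertices of the chosen stars; this includes the chosen stars themselves. For large $n$,
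$$
|B_0|\leq Qd+\gamma n\leq2\gamma n+md\leq3\gamma n,\qquad j+1+L+Dj\leq3\gamma n .
$$
So Lemma~\ref{descent} applies, and $s_0\geq(L+1)(D+1)\geq\gamma^2n^2/(Kd)$.
\end{proof}

The last two lemmas give the main result.

\begin{Theorem}\label{main}
For every $\varepsilon\in(0,1)$ there is $c=c(\varepsilon)>0$ with the following property. If $f$ is a nontrivial graph property on $n$ vertices that vanishes on the empty graph, and $s_1(f)\leq(1-\varepsilon)n$, then
$$
s_0(f)\,s_1(f)\geq c\,\tau(f)\,n^2 .
$$
\end{Theorem}

\begin{proof}
Take $c=\min\{\gamma^2,c_1,n_0^{-2}\}$. If $\tau\leq\gamma n$, use Lemma~\ref{small}. Otherwise $s_0\geq cn^2$, by Lemma~\ref{large} if $n\geq n_0$, and because $s_0\geq1$ if $n<n_0$. Since $s_1\geq\tau$, the claim follows.
\end{proof}

\begin{Corollary}\label{turan}
For every $\varepsilon\in(0,1)$ there is $r$, independent of $n$, such that every nontrivial graph property $f$ on $n$ vertices that is constant on the graphs with vertex cover number less than $r$ satisfies $s(f)>(1-\varepsilon)n$.
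\end{Corollary}

\begin{proof}
Let $r=\lceil1/c(\varepsilon)\rceil$. We may assume that $f$ vanishes on the empty graph, so that $\tau(f)\geq r$. If $s(f)\leq(1-\varepsilon)n$, then Theorem~\ref{main} gives $n^2>s_0(f)s_1(f)\geq n^2$.
\end{proof}

\begin{Corollary}
There is an absolute constant $c'>0$ such that $s_0(f)s_1(f)\geq c'n^2$ for every graph property $f$ taking different values on the empty and the complete graph.
\end{Corollary}

\begin{proof}
We may assume that $f$ is $0$ on the empty graph and $1$ on the complete graph. If $s_1(f)\leq n/2$, apply Theorem~\ref{main} with $\varepsilon=1/2$. If $s_0(f)\leq n/2$, apply it to $g(G)=1-f(\overline G)$, which vanishes on the empty graph and has $s_1(g)=s_0(f)$ and $s_0(g)=s_1(f)$. In the remaining case the product exceeds $n^2/4$.
\end{proof}

By Corollary~\ref{turan}, a nontrivial property with sensitivity at most $(1-\varepsilon)n$ must take both values on graphs whose edges are covered by a number of vertices bounded in terms of $\varepsilon$. We have not been able to exclude such properties. They are all that remains of the asymptotic form of Tur\'an's conjecture.

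\end{document}
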